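\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{claim}{}[section]
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{remark}[claim]{Remark}

\newcommand{\cR}{{}^cR}
\newcommand{\cT}{{}^cT}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\C}{\mathbb{C}}

\title[Multiplicativity of the c-free $T$-transform]
{A short proof of the multiplicativity of the conditionally free $T$-transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a resolvent factorization that goes back to Haagerup, we derive the
Popa--Wang formula $\cT_{XY}=\cT_X\cdot\cT_Y$ directly from the definition of
conditional freeness. The argument consists of one algebraic identity, used
once for the random variables and once for scalars.
\end{abstract}

\maketitle

\section{Introduction}

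This note concerns products of conditionally free (c-free) random variables, in
the sense of \cite{bls}. Let $\gA$ be a complex unital algebra with linear
functionals $\varphi,\psi$ such that $\varphi(1)=\psi(1)=1$. Elements
$X,Y\in\gA$ are \emph{c-free} if
\begin{enumerate}
\item[(i)] $\psi(a_1\cdots a_n)=0$,
\item[(ii)] $\varphi(a_1\cdots a_n)=\varphi(a_1)\cdots\varphi(a_n)$
\end{enumerate}
whenever $a_1,\dots,a_n$ are taken alternately from the unital algebras $\C[X]$
and $\C[Y]$, starting with either, and $\psi(a_j)=0$ for every $j$.

Products of free variables are described by Voiculescu's $S$-transform
\cite{voi}, or by its reciprocal $T$. Popa and Wang \cite{pw} introduced the
c-free counterpart $\cT$ and proved that $\cT_{XY}=\cT_X\cdot\cT_Y$ for c-free
$X,Y$ with $\psi(X)\neq0\neq\psi(Y)$. Their proof relies on the vanishing of
mixed cumulants, on cumulants with products as entries and on the boxed
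convolution. Other proofs use a Fock space model \cite{popa}, or non-crossing
linked partitions and planar trees \cite{pvw}. Recently Celestino, Lehner and
Szpojankowski \cite[Section 7]{cls} gave an algebraic derivation from their
calculus of Boolean cumulants and quasi-conditional expectations, together with
free subordination.

The proof below needs none of these theories and does not assume the free case.
Its starting point is Haagerup's Banach algebra proof of $S_{XY}=S_XS_Y$
\cite[Section 3]{haagerup}, in which $(1-zXY)^{-1}$ is expanded into alternating
products of centered resolvents. That method was applied to the additivity of
the c-free $R$-transform in \cite[Section 5]{abt}. What we add is a
division-free form of the expansion and the following observation: applying
$\varphi$ to the expansion just replaces $X$ and $Y$ by two scalars $x$ and $y$.
The result is therefore $(1-zxy)^{-1}$, with nothing left to compute.

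Section 2 defines the transforms and records two immediate consequences of the
definitions. Section 3 contains the proof, and ends by noting that it also
covers the operator-valued theorem of \cite{pvw}.

\section{Preliminaries}

\subsection{Formal series}

All series are formal. One with constant term $1$ has a multiplicative inverse.
A scalar series $F$ with $F(0)=0\neq F'(0)$ has an inverse $F^{\langle-1\rangle}$
under composition. We apply $\varphi$ and $\psi$ to $\gA[[z]]$ coefficientwise,
which makes them $\C[[z]]$-linear. A series annihilated by $\psi$ has all its
coefficients in $\ker\psi$. So, by multilinearity, conditions (i) and (ii) remain
true for series $a_j$ with coefficients alternately in $\C[X]$ and in $\C[Y]$.

\subsection{The $B$- and $\cT$-transforms}

For $X\in\gA$, put
\[
m_X(z)=\sum_{n\geq1}\psi(X^n)z^n,\qquad M_X(z)=\sum_{n\geq1}\varphi(X^n)z^n,
\]
and define $b_X,B_X\in\C[[z]]$ by
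\begin{equation}\label{defB}
1+m_X(z)=\frac{1}{1-zb_X(z)},\qquad 1+M_X(z)=\frac{1}{1-zB_X(z)}.
\end{equation}
The series $R_X$ and $\cR_X$, which have no constant term, are determined by
\begin{align}
R_X\bigl(z[1+m_X(z)]\bigr)&=m_X(z),\label{defR}\\
\cR_X\bigl(z[1+m_X(z)]\bigr)\,[1+M_X(z)]&=M_X(z)\,[1+m_X(z)].\label{defcR}
\end{align}
These are the recurrences defining the free and c-free cumulants of $X$, written
as identities of series. If $\psi(X)\neq0$, then $R_X'(0)=\psi(X)\neq0$, and the
transform of \cite{pw} is
\[
\cT_X(z)=\Bigl(\frac1z\,\cR_X\Bigr)\circ R_X^{\langle-1\rangle}(z).
\]
For $\varphi=\psi$ it is denoted by $T_X$.

\begin{lemma}\label{basic}
Let $X\in\gA$.
\begin{enumerate}
\item[(a)] For $s\in z\C[[z]]$ and $\lambda\in\C[[z]]$,
\[
\varphi\Bigl(\frac{X-\lambda}{1-sX}\Bigr)=\frac{B_X(s)-\lambda}{1-sB_X(s)},
\qquad
\psi\Bigl(\frac{X-\lambda}{1-sX}\Bigr)=\frac{b_X(s)-\lambda}{1-sb_X(s)}.
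\]
\item[(b)] If $\psi(X)\neq0$, then $\cT_X(m_X(z))=B_X(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{defB},
\[
\varphi\Bigl(\frac{X-w}{1-zX}\Bigr)=\frac{M_X(z)}{z}-w\,[1+M_X(z)]
=\frac{B_X(z)-w}{1-zB_X(z)}
\]
for an indeterminate $w$. Substitute $(s,\lambda)$ for $(z,w)$. The case of
$\psi$ is the same.

(b) By \eqref{defR}, $R_X^{\langle-1\rangle}(m_X)=z(1+m_X)$. Hence, by
\eqref{defcR},
\[
\cT_X(m_X)=\frac{\cR_X(z(1+m_X))}{z(1+m_X)}=\frac{M_X}{z(1+M_X)}=B_X.\qedhere
\]
\end{proof}

\section{The multiplicative property}

The first lemma involves neither functionals nor independence. It is a rescaled
form of Haagerup's factorization \cite[Section 3]{haagerup}, which is also
reproduced in \cite[Section 2]{voi3}.

\begin{lemma}\label{factor}
Let $\gD$ be a complex unital algebra, $X,Y\in\gD[[z]]$ and $p,q\in\C[[z]]$. Set
\[
u=\frac{X-p}{1-zqX},\qquad v=\frac{Y-q}{1-zpY}.
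\]
Then
\begin{equation}\label{key}
(1-zpq)(1-zXY)^{-1}=\sum_{n\geq0}z^n\,(1+zpv)(uv)^n(1+zqu).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying out,
\begin{align*}
(1-zqX)(1-zuv)(1-zpY)&=(1-zqX)(1-zpY)-z(X-p)(Y-q)\\
&=(1-zpq)(1-zXY).
\end{align*}
Invert both sides, multiply by $(1-zpq)^2$, and use
\[
\frac{1-zpq}{1-zpY}=1+zpv,\qquad\frac{1-zpq}{1-zqX}=1+zqu.\qedhere
\]
\end{proof}

Now fix $X,Y\in\gA$, and let $p,q\in\C[[z]]$ be the solution of
\begin{equation}\label{pq}
p=b_X(zq),\qquad q=b_Y(zp).
\end{equation}
It exists and is unique, because \eqref{pq} expresses the $n$-th coefficients of
$p$ and $q$ through the earlier ones. Note that $p(0)=\psi(X)$ and
$q(0)=\psi(Y)$. The next statement allows these two numbers to vanish.

\begin{thm}\label{subord}
If $X$ and $Y$ are c-free, then
\[
m_{XY}(z)=m_X(zq)=m_Y(zp)\qquad\text{and}\qquad B_{XY}(z)=B_X(zq)\,B_Y(zp).
\]
\end{thm}

\begin{proof}
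Take $u,v$ as in Lemma \ref{factor}, and put $x=B_X(zq)$, $y=B_Y(zp)$. Lemma
\ref{basic}(a) and \eqref{pq} give
\begin{equation}\label{values}
\psi(u)=\psi(v)=0,\qquad
\varphi(u)=\frac{x-p}{1-zqx},\qquad\varphi(v)=\frac{y-q}{1-zpy}.
\end{equation}
Besides the leading term $1$, the right side of \eqref{key} consists of scalar
multiples of alternating words in $u$ and $v$, and finitely many of them
contribute to each power of $z$. The definition of c-freeness applies to every
such word.

Apply $\psi$ to \eqref{key}. By (i), only the term $1$ survives, so
$1+m_{XY}(z)=(1-zpq)^{-1}$. By \eqref{defB} and \eqref{pq}, this is also the
value of $1+m_X(zq)$ and of $1+m_Y(zp)$.

Apply $\varphi$ to \eqref{key}. By (ii), on the right side this replaces $u,v$
by $\varphi(u),\varphi(v)$. By \eqref{values}, the outcome is the right side of
\eqref{key} for the pair $x,y\in\C[[z]]$, with the same $p$ and $q$. Lemma
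\ref{factor} for that pair gives
\[
(1-zpq)\,[1+M_{XY}(z)]=(1-zpq)(1-zxy)^{-1},
\]
that is, $B_{XY}(z)=xy$.
\end{proof}

The main theorem of Popa and Wang (Theorem 3.6 in the arXiv version of
\cite{pw}) follows by a change of variable.

\begin{thm}\label{main}
If $X$ and $Y$ are c-free and $\psi(X)\neq0\neq\psi(Y)$, then
\[
\cT_{XY}(z)=\cT_X(z)\,\cT_Y(z).
\]
\end{thm}

\begin{proof}
Write $m=m_{XY}(z)=m_X(zq)=m_Y(zp)$. Its linear coefficient is
$\psi(XY)=\psi(X)\psi(Y)\neq0$. By Lemma \ref{basic}(b) and Theorem
\ref{subord},
\[
\cT_{XY}(m)=B_{XY}(z)=B_X(zq)\,B_Y(zp)=\cT_X(m)\,\cT_Y(m).
\]
Substituting $m^{\langle-1\rangle}(z)$ for $z$ finishes the proof.
\end{proof}

Taking $\varphi=\psi$ recovers Voiculescu's theorem $T_{XY}=T_XT_Y$.
Substituting $z/(1-z)$ for $z$ gives the multiplicativity of the
$\Sigma$-transform, on which the limit theorems of \cite{pw} are based.

\begin{remark}
\textup{The series $zq$ and $zp$ are the formal subordination functions of free
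multiplicative convolution \cite{biane}, and \eqref{pq} is their familiar fixed
point system \cite{bb}. The formula for $B_{XY}$ in Theorem \ref{subord} appears
in \cite[Proposition 7.1]{cls}; see also \cite[Section 4]{acg}. None of these
results was used above.}
\end{remark}

Finally, let $\varphi$ be a unital linear map from $\gA$ to an arbitrary complex
unital algebra $\gD$, while $\psi$ remains scalar-valued, and keep the definition
of c-freeness. Then $M_X$, $B_X$ and $\cT_X$ have coefficients in $\gD$, with
$\cT_X$ characterized by $\cT_X(m_X)(1+M_X)=M_X/z$, that is, by
$\cT_X(m_X)=B_X$. For Banach algebras, the product formula in this setting is
due to Popa, Vinnikov and Wang \cite[Theorem 3.1]{pvw}.

\begin{cor}
Theorems \ref{subord} and \ref{main} hold for $\gD$-valued $\varphi$.
\end{cor}

\begin{proof}
The series $p,q$ are still scalar, and Lemma \ref{basic}(a) is unchanged. The
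only difference is that $x,y$ now lie in $\gD[[z]]$ and need not commute, which
Lemma \ref{factor} allows.
\end{proof}

\begin{thebibliography}{PVW}

\bibitem[ABT]{abt} O. Arizmendi, M. Ballesteros, F. Torres-Ayala,
\emph{Conditionally free reduced products of Hilbert spaces}, arXiv:1902.02848.

\bibitem[ACG]{acg} O. Arizmendi, G. C\'ebron, N. Gilliers,
\emph{Combinatorics of cyclic-conditional freeness}, arXiv:2311.13178.

\bibitem[BB]{bb} S. T. Belinschi, H. Bercovici, \emph{A new approach to
subordination results in free probability}, J. Anal. Math. \textbf{101} (2007),
357--365.

\bibitem[Bi]{biane} P. Biane, \emph{Processes with free increments}, Math. Z.
\textbf{227} (1998), 143--174.

\bibitem[BLS]{bls} M. Bo\.zejko, M. Leinert, R. Speicher, \emph{Convolution and
limit theorems for conditionally free random variables}, Pacific J. Math.
\textbf{175} (1996), 357--388.

\bibitem[CLS]{cls} A. Celestino, F. Lehner, K. Szpojankowski, \emph{Polynomials
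in $c$-free random variables with applications to free denoising},
arXiv:2603.21372.

\bibitem[Ha]{haagerup} U. Haagerup, \emph{On Voiculescu's $R$- and
$S$-transforms for free non-commuting random variables}, Free Probability
Theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 127--148.

\bibitem[Po]{popa} M. Popa, \emph{A Fock space model for addition and
multiplication of c-free random variables}, arXiv:1012.4162.

\bibitem[PVW]{pvw} M. Popa, V. Vinnikov, J.-C. Wang, \emph{On the multiplication
of operator-valued c-free random variables}, arXiv:1509.08853.

\bibitem[PW]{pw} M. Popa, J.-C. Wang, \emph{On multiplicative conditionally free
convolution}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6309--6335;
arXiv:0805.0257.

\bibitem[V1]{voi} D. Voiculescu, \emph{Multiplication of certain non-commuting
random variables}, J. Operator Theory \textbf{18} (1987), 223--235.

\bibitem[V2]{voi3} D. Voiculescu, \emph{Free probability for pairs of faces III:
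2-variables bi-free partial $S$- and $T$-transforms}, arXiv:1504.03765.

\end{thebibliography}

\end{document}
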